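\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\sd}[1]{\Vert #1\Vert}
\newcommand{\Cl}{C^{\lambda}}
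\newcommand{\Clr}{\overline{C}{}^{\lambda}}
\newcommand{\Ce}{C^{\lambda,+}}
\newcommand{\Cer}{\overline{C}{}^{\lambda,+}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\id}{id}

\title{Extension and invariance of open-closed maps\\ for curved Fukaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giterman, Solomon and Tukachinsky extended the open-closed map of a curved Fukaya $A_\infty$ algebra to extended cyclic homology when the Lagrangian is null-homologous and the moduli spaces are regular. We find the exact range of this theorem. The extension exists if and only if an explicit quantum multiplication annihilates the class of the Lagrangian, and the reduced extension exists if and only if it preserves the line spanned by that class. We prove the expected independence of the almost complex structure and of the bulk representative, by isomorphisms of chain complexes. With the operators of Hirschi and Hugtenburg as input, no regularity assumption is needed. For cohomologically incompressible Lagrangians, the reduced extension exists exactly when there is a bounding cochain.
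\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An open-closed map relates the Hochschild or cyclic homology of a Fukaya category to the quantum cohomology of the ambient manifold. Such maps underlie generation criteria~\cite{AFOOO} and the passage from homological to enumerative mirror symmetry~\cite{GanatraSheridan,Hu1}. In obstruction theory~\cite{FOOO,T} the map is needed before a bounding cochain is known to exist, and so it must be defined on a curved algebra.

Giterman, Solomon and Tukachinsky~\cite{GST} construct open-closed maps on six chain complexes attached to the curved algebra of differential forms on a Lagrangian $L$. Two of these, the extended cyclic complexes, contain the empty word, whose differential is the curvature. On them the map is obtained in~\cite[Theorem 5]{GST} under the assumption that $L$ is null-homologous. The authors expect the result to be independent of the almost complex structure and of the form representing the bulk class. They also expect that their regularity assumptions can be dropped.

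We replace the homological assumption by a necessary and sufficient condition on closed Gromov--Witten invariants, and we prove the expected invariance. The arguments use only a short list of properties of the closed-open operators. They therefore apply to arbitrary targets, for which those operators have been constructed by Hirschi and Hugtenburg~\cite{HH}.

Several of the ingredients are due to others. The cyclic open-closed map, and the sphere term that appears when the boundary of a disk collapses, go back to Fukaya, Oh, Ohta and Ono~\cite[Section 3.8]{FOOO}. We define the open-closed map as the transpose of the closed-open map, following Hugtenburg~\cite{Hu1}. Mapping cones are used to absorb sphere terms in~\cite{ST3,Hu2}. For Lagrangian branes in arbitrary targets, periodic cyclic open-closed maps are obtained in~\cite{HH}. Pseudoisotopy invariance of the $A_\infty$ algebra itself is proved in~\cite{Fukaya,ST1,HH,AFOOO}. Giterman and Solomon~\cite{GS} study the pseudoisotopies that induce isomorphisms on extended cyclic homology, and the cycle associated to a bounding cochain. For null-homologous $L$, gauge invariance of the open-closed image of that cycle is proved by Tukachinsky~\cite{T}.

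\subsection{Setting}\label{ssec:setting}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$. Let $i:L\hookrightarrow X$ be a closed connected Lagrangian with relative spin structure $\s$ and background class $w_\s\in H^2(X;\Z/2)$. Let $\Pi$ be a quotient of $H_2(X,L;\Z)$ to which $\omega$ and the Maslov index $\mu$ descend, and let $\varpi:H_2(X;\Z)\to\Pi$ be the natural map.

We use the coefficient ring $R$ of~\cite{GST}. It consists of real series in monomials $T^\beta t_0^{l_0}\cdots t_N^{l_N}$, where $\beta\in\Pi$ and $\omega(\beta)\ge0$, with finitely many terms below any bound on the valuation
\[
\nu(T^\beta t_0^{l_0}\cdots t_N^{l_N})=\omega(\beta)+l_0+\dots+l_N .
\]
It is graded-commutative, with $|T^\beta|=\mu(\beta)$ and $|t_j|\in\Z$. Let $D$ be the derivation of $R$ that multiplies each monomial by its valuation.

For a real graded vector space $V$, write $V\hot R$ for the completed tensor product. Let $A^*(M;R)=A^*(M)\hot R$ be the differential forms on $M$ with coefficients in $R$, and let $\A=\A^*(X)\hot R$ be the currents on $X$. Put
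\[
\zeta_L=i_*1_L\in\A^n(X),\qquad \A_L=\A/R\zeta_L,
\]
and write $[L]\in H^n(X;\R)$ for the class of $\zeta_L$.

Fix an $\omega$-tame almost complex structure $J$, and a closed form $\gamma\in A^*(X;R)$ with $|\gamma|=2$ and $\nu(\gamma)>0$. These give a curved unital $A_\infty$ structure $\m$ on $C=A^*(L;R)$. We treat two constructions of it together: the \textbf{regular model} of~\cite{ST1}, which is the one used in~\cite{GST}, and the \textbf{virtual model} of~\cite{HH}, which exists for every $(X,L,J)$. Let $\star$ be the quantum product on $H^*(X;R)$ at $[\gamma]$, twisted by $w_\s$ as in Section~\ref{ssec:closed}.

\subsection{Statement of results}

The six complexes are the Hochschild complex $CH$, its normalized version $\widetilde{CH}$, the cyclic complex $\Cl$, its reduced version $\Clr$, and the extended complexes
\[
\Ce=\Cl\oplus R\one,\qquad \Cer=\Clr\oplus R\one,\qquad \partial\one=\m_0 .
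\]
Here $\one$ is the empty word and $\m_0$ is the curvature. We write $\epsilon(x)\in R$ for the coefficient of $\one$ in $x$, and $\sd x$ for the degree of $x$.

Section~\ref{sec:p} defines an operator $\p$ of degree $n+1$ from words, including the empty one, to $\A$. In the regular model, $\p(x)$ is $(-1)^{(n+1)\sd x}$ times the current $\p^\gamma(x)$ of~\cite{GST}. With this normalization, chain maps commute with differentials without a sign. Spheres give a chain map $\q_\emptyset^\vee:\A\to\A$ of degree two. Set $\ob=\q_\emptyset^\vee(\zeta_L)$, and adjoin a formal primitive $\vartheta$ of degree $n+1$:
\[
\Ah=\A\oplus R\vartheta,\qquad d\vartheta=-\ob,\qquad \Ah_L=\Ah/R\zeta_L .
\]
The first theorem restates~\cite[Theorems 1--5]{GST} in a form that is valid for every $L$ and in both models.

\begin{thm}\label{thm:maps}
The operator $\p$ gives chain maps from $CH$, $\widetilde{CH}$ and $\Cl$ to $\A$, and from $\Clr$ to $\A_L$. The formula $\Ph(x)=\p(x)+\epsilon(x)\vartheta$ gives chain maps
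\[
\Ph:\Ce\longrightarrow\Ah,\qquad \Ph:\Cer\longrightarrow\Ah_L .
\]
If $[L]=0$ and $d\eta=-\zeta_L$, the substitution $\vartheta\mapsto\q_\emptyset^\vee(\eta)$ turns these into chain maps $\PP_\eta$ with values in $\A$ and $\A_L$. In the regular model, $\PP_\eta$ is the map of~\cite[Theorem 5]{GST} in our normalization.
\end{thm}

Our main result says exactly when the formal generator $\vartheta$ can be removed. Put
\[
\kappa=[\omega]+D[\gamma]\in H^*(X;R).
\]
In particular, $\kappa=[\omega]$ when there is no bulk deformation.

\begin{thm}\label{thm:criterion}
The open-closed image of the curvature is determined by
\begin{equation}\label{eq:main}
D[\p(\m_0)]=-\kappa\star[L].
\end{equation}
Moreover:
\begin{enumerate}
\item\label{it:unred} $\p:\Cl\to\A$ extends to an $R$-linear chain map $\Ce\to\A$ if and only if $\kappa\star[L]=0$.
\item\label{it:red} $\p:\Clr\to\A_L$ extends to an $R$-linear chain map $\Cer\to\A_L$ if and only if $\kappa\star[L]\in R\,[L]$.
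\end{enumerate}
In either case, if the condition fails, then even the induced map on homology does not factor through the extended homology. If it holds, then the extensions, up to homotopies vanishing on nonempty words, form a torsor over the degree $n+1$ cohomology of the target.
\end{thm}

Both conditions can hold with $[L]\neq0$, and both can fail. The antidiagonal in $\mathbb{CP}^1\times\mathbb{CP}^1$ shows both behaviors, depending on $\gamma$; see Example~\ref{ex:quadric}. So the hypothesis of~\cite[Theorem 5]{GST} is not necessary, but it cannot simply be deleted.

The next theorem confirms the invariance expected in~\cite[Sections 1.2 and 6.3]{GST}, with isomorphisms in place of quasi-isomorphisms. Superscripts $0$ and $1$ refer to two choices of data, and $\simeq$ denotes $R$-linear chain homotopy.

\begin{thm}\label{thm:inv}
Suppose that $[\gamma^0]=[\gamma^1]$. In the virtual model, let $J^0,J^1$ and the auxiliary choices be arbitrary. In the regular model, suppose that $J^0=J^1$, or more generally that $J^0$ and $J^1$ are joined by a regular path. Then each of the six complexes for the first choice is isomorphic to the corresponding complex for the second, by an $R$-linear map $\Phi$ that is the identity up to terms of higher valuation, and the following hold.
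\begin{enumerate}
\item\label{it:inv1} On $CH$, $\widetilde{CH}$, $\Cl$ and $\Clr$ we have $\p^1\circ\Phi\simeq\p^0$.
\item\label{it:inv2} There is an isomorphism $\Psi:\Ah^1\to\Ah^0$, equal to the identity on $\A$, such that $\Psi\circ\Ph^1\circ\Phi\simeq\Ph^0$ on $\Ce$ and on $\Cer$.
\item\label{it:inv3} If $[L]=0$ and $d\eta=-\zeta_L$, then $\PP^1_\eta\circ\Phi\simeq\PP^0_\eta$ on $\Ce$ and on $\Cer$.
\end{enumerate}
\end{thm}

The isomorphism $\Phi$ depends on a primitive of $\gamma^1-\gamma^0$. Proposition~\ref{prop:mono} computes the effect of the resulting monodromy on the open-closed map. It shows that the correction $\Psi$ cannot be omitted when $[L]\ne0$.

Finally, we apply the criterion to obstruction theory. A \textbf{bounding cochain} is an element $b\in C$ with $|b|=1$ and $\nu(b)>0$ such that $\sum_{k\ge0}\m_k(b^{\otimes k})=c\cdot1_L$ for some $c\in R$.

\begin{thm}\label{thm:bc}
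Consider the following statements.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} The algebra $(C,\m)$ has a bounding cochain.
\item\label{it:b} The curvature $\m_0$ is exact in $\Clr$.
\item\label{it:c} The map $\p:\Clr\to\A_L$ extends to a chain map on $\Cer$.
\item\label{it:d} $\kappa\star[L]\in R\,[L]$.
\end{enumerate}
For every $L$ we have \ref{it:a}$\Rightarrow$\ref{it:b}$\Rightarrow$\ref{it:c}$\Leftrightarrow$\ref{it:d}, and \ref{it:a} gives $\kappa\star[L]=-(Dc)[L]$. If $i^*:H^j(X;\R)\to H^j(L;\R)$ is onto for $0<j<n$, then the four statements are equivalent. When all the variables $t_0,\dots,t_N$ have even degree, surjectivity is needed only for $j\equiv n \pmod 2$.
\end{thm}

Thus the reduced extension exists for every weakly unobstructed Lagrangian, and the unreduced one exists whenever $c=0$. The implication \ref{it:a}$\Rightarrow$\ref{it:d} is a form of the eigenvalue principle of Auroux, Kontsevich and Seidel~\cite{Auroux}; compare~\cite{BM,ST3}. The converse uses the method of~\cite[Theorem 3.8.11]{FOOO}. For $[L]=0$ it recovers the existence of bounding cochains in~\cite{T}.

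\subsubsection{Regularity assumptions}

The geometric input is collected in Proposition~\ref{prop:input}, which we quote and do not reprove. In the regular model it comes from~\cite{ST1}, and our results need no assumptions beyond those of that paper. In the virtual model it comes from the preprint~\cite{HH}, which rests on~\cite{HH1,HH2}. Our statements about arbitrary targets depend on those works. We do not address whether the map induced by $\Phi$ on homology is independent of the path from $J^0$ to $J^1$.

\subsection{Outline of the paper}

Section~\ref{sec:alg} recalls the six complexes and proves a comparison lemma. Section~\ref{sec:bg} lists the geometric input. Section~\ref{sec:p} constructs $\p$ over a point and over an interval at the same time. Theorems~\ref{thm:maps} and~\ref{thm:criterion} are proved in Section~\ref{sec:ext}, Theorem~\ref{thm:inv} in Section~\ref{sec:isot}, and Theorem~\ref{thm:bc} in Section~\ref{sec:bc}.

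\section{Hochschild and cyclic complexes of a curved algebra}\label{sec:alg}

\subsection{Notation}

Let $A$ be a unital differential graded algebra over $\R$, with unit $1_A$. Put $V=A[1]$ and $\overline V=V/\R1_A$, and write $\sd a=|a|-1$. An elementary tensor in $V^{\otimes k}\hot R$ is a \textbf{word} of \textbf{weight} $k$. Its degree is the sum of the shifted degrees of its letters. As in~\cite{GST}, an expression in $l_{(1)},l_{(2)},l_{(3)}$ is summed over all splittings of the word $l$ into three consecutive, possibly empty, words. For a map $f$ of degree $|f|$ from words to letters, set
\[
\hat f(l)=(-1)^{|f|\sd{l_{(1)}}}\,l_{(1)}\otimes f(l_{(2)})\otimes l_{(3)} .
\]
The cyclic rotation is $\tau(l\otimes y)=(-1)^{\sd l\sd y}y\otimes l$, where $y$ is a letter.

The algebra structure defines operations $\m^\cl_1=d$ and $\m_2^\cl(a,b)=(-1)^{|a|}ab$, with $\m^\cl_k=0$ otherwise. A \textbf{deformation} of $A$ is an $R$-linear curved $A_\infty$ structure $\m$ on $A\hot R$, with strict unit $1_A$, such that $\m-\m^\cl$ raises valuation by at least some $\hbar>0$.

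\subsection{The complexes}

Each of the six complexes has the form $K_0\hot R$, where $K_0$ is a direct sum over weights. The summands of weight $k\ge1$ are
\begin{equation}\label{eq:pieces}
V^{\otimes k},\qquad V\otimes\overline V{}^{\otimes k-1},\qquad (V^{\otimes k})_{\Z/k},\qquad (\overline V{}^{\otimes k})_{\Z/k}
\end{equation}
for $CH$, $\widetilde{CH}$, $\Cl$ and $\Clr$ respectively. The last two are coinvariants of $\tau$. The extended complexes have in addition the summand $\R\one$ of weight zero. The differential is given by $\partial\one=\m_0$ and
\begin{multline}\label{eq:hoch}
\partial(y\otimes l)=(-1)^{\sd y}y\otimes\hat\m(l)\\
+(-1)^{\sd{l_{(3)}}(\sd y+\sd{l_{(1)}}+\sd{l_{(2)}})}\m(l_{(3)}\otimes y\otimes l_{(1)})\otimes l_{(2)} .
\end{multline}
By~\cite[Section 2]{GST}, it is well defined and squares to zero on all six complexes. In $\Cl$, rotating the words in~\eqref{eq:hoch} gives
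\begin{multline}\label{eq:cyc}
\partial(l\otimes y)=\hat\m(l)\otimes y\\
+(-1)^{\sd{l_{(1)}}(\sd{l_{(2)}}+\sd{l_{(3)}}+\sd y)+\sd{l_{(2)}}}\,l_{(2)}\otimes\m(l_{(3)}\otimes y\otimes l_{(1)}).
\end{multline}

\subsection{A comparison lemma}

The next lemma combines the usual filtration by weight with a perturbation argument.

\begin{lm}\label{lm:compare}
Let $j:\tilde A\to A$ and $s:A\to\tilde A$ be unital maps of differential graded algebras, with $js=\id$ and $j$ a quasi-isomorphism. Suppose that $j$ intertwines deformations $\tilde\m$ of $\tilde A$ and $\m$ of $A$, with a common constant $\hbar$. Let $K$ be one of the six complexes of $\m$, and let $\tilde K$ be the corresponding complex of $\tilde\m$. Then $j:\tilde K\to K$ is a quasi-isomorphism. It has an $R$-linear chain section $g$ such that $g-s$ raises valuation by at least $\hbar$.
\end{lm}

\begin{proof}
Give $K_0$ and $\tilde K_0$ the differentials $\partial^\cl$ defined by $\m^\cl$. These do not increase weight, and their weight-preserving parts are induced by $d$. The map $j$ is a quasi-isomorphism on $V$, and hence on $\overline V$ by the five lemma. By the K\"unneth formula and exactness of coinvariants in characteristic zero, it is a quasi-isomorphism on each space in~\eqref{eq:pieces}. It is the identity on $\R\one$. Induction on weight and passage to the union show that $j:\tilde K_0\to K_0$ is a quasi-isomorphism. It is split by $s$, so its kernel $N_0$ is acyclic. Choose a real linear map $h_0$ on $N_0$ with $\partial^\cl h_0+h_0\partial^\cl=\id$.

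The kernel of $j:\tilde K\to K$ is $N=N_0\hot R$. On $N$, the operator $u=\partial h_0+h_0\partial$ commutes with $\partial$, and $u-\id$ raises valuation by at least $\hbar$. So $u$ is inverted by a geometric series. The operator $h=h_0u^{-1}$ does not decrease valuation and satisfies $\partial h+h\partial=\id$. Thus $N$ is acyclic and $j$ is a quasi-isomorphism.

Put $\Delta=\partial s-s\partial:K\to\tilde K$. Then $j\Delta=0$ and $\partial\Delta=-\Delta\partial$. Since $s$ commutes with $\partial^\cl$, the map $\Delta$ raises valuation by at least $\hbar$. The map $g=s-h\Delta$ satisfies $jg=\id$ and
\[
\partial g-g\partial=\Delta-(\partial h+h\partial)\Delta=0 . \qedhere
\]
\end{proof}

\section{Geometric background}\label{sec:bg}

\subsection{Currents and the interval}\label{ssec:currents}

Let $P$ be a point or the interval $I=[0,1]$. Put $\II_{pt}=\R$, and let $\II_I$ be the cellular cochain complex of $I$. It has basis $e_0,e_1$ in degree zero and $e$ in degree one, with $de_1=e=-de_0$. For a complex $M$, the differential of $\II_I\otimes M$ is
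\begin{equation}\label{eq:path}
d(e_0u_0+e_1u_1+eu)=e_0\,du_0+e_1\,du_1+e\,(u_1-u_0-du).
\end{equation}
Write $j_t^*$ for the coefficient of $e_t$, where $t=0,1$. By~\eqref{eq:path}, the coefficient of $e$ is a homotopy between $j_0^*$ and $j_1^*$. On forms over $I\times Y$, the symbol $j_t^*$ denotes restriction to $\{t\}\times Y$.

Define $\rho:A^*(P\times Y;R)\to\II_P\otimes A^*(Y;R)$ to be the identity for $P=pt$, and for $P=I$ by
\[
\rho(\alpha_t+dt\wedge\alpha'_t)=e_0\alpha_0+e_1\alpha_1+e\int_0^1\alpha'_t\,dt .
\]
It is a chain map by~\eqref{eq:path}. Put $C_P=A^*(P\times L;R)$ and
\[
\pi_*=\int_L\circ\,\rho:C_P\longrightarrow\II_P\otimes R,\qquad \langle x,y\rangle=(-1)^{|y|}\pi_*(x\wedge y).
\]
Coefficients are pulled out of integrals to the left. Then
\begin{equation}\label{eq:pairing}
\langle x,y\rangle=-(-1)^{\sd x\sd y}\langle y,x\rangle,\qquad
d\langle x,y\rangle=\langle dx,y\rangle+(-1)^{\sd x}\langle x,dy\rangle .
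\end{equation}

For a form $\delta$ and a current $\zeta$ on $X$, write $(\delta,\zeta)=\int_X\delta\wedge\zeta$. We extend this pairing by the Koszul rule to coefficients in $R$, and to coefficients in $\II_P$ in either argument. It satisfies
\begin{equation}\label{eq:leibniz}
d(\delta,\zeta)=(d\delta,\zeta)+(-1)^{|\delta|}(\delta,d\zeta),\qquad (\delta,i_*\alpha)=\int_Li^*\delta\wedge\alpha .
\end{equation}

\subsection{Closed-open maps}\label{ssec:q}

Disks with $l$ interior inputs, $k$ boundary inputs and a boundary output give operators $\q_{k,l}$. Disks without boundary marked points give $\q_{-1,l}$, and spheres give $\q_{\emptyset,l}$. Over $P$, the boundary inputs lie in $C_P$ and the interior inputs lie in $A^*(P\times X;R)$. The outputs lie in $C_P$, $\II_P\otimes R$ and $A^*(P\times X;R)$, respectively.

Let $\gamma\in A^*(P\times X;R)$ be closed, of degree two and of positive valuation. For $\delta\in A^*(X;R)$, pulled back to $P\times X$, put
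\begin{align*}
\m&=\sum_{k,l\ge0}\frac1{l!}\q_{k,l}(\,\cdot\,;\gamma^{\otimes l}), &
\q_\delta&=\sum_{k,l\ge0}\frac1{l!}\q_{k,l+1}(\,\cdot\,;\delta\otimes\gamma^{\otimes l}),\\
\q_{-1}(\delta)&=\sum_{l\ge0}\frac1{l!}\q_{-1,l+1}(\delta\otimes\gamma^{\otimes l}), &
\q_\emptyset(\delta)&=\sum_{l\ge0}\frac1{l!}\q_{\emptyset,l+1}(\delta\otimes\gamma^{\otimes l}).
\end{align*}

\begin{dfn}\label{dfn:system}
The operators form a \textbf{system over $P$} if the following hold for all such $\gamma$ and $\delta$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:lin} (Linearity and degree) The maps $\m$ and $\q_\delta$ from words to $C_P[1]$ have degrees $1$ and $|\delta|-1$, and are $R$-linear with Koszul signs. The expressions $\q_\delta$, $\q_{-1}(\delta)$ and $\q_\emptyset(\delta)$ are left $R$-linear in $\delta$. The last two have degrees $|\delta|+1-n$ and $|\delta|+2$. Each operator is a series in the monomials of $R$, with finitely many terms below any valuation, whose coefficients are continuous in the $C^\infty$ topology.
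\item\label{Q:str} (Structure equations) We have $\m\hat\m=0$ and
\begin{gather*}
\q_{d\delta}=\m\,\hat\q_\delta+(-1)^{|\delta|}\q_\delta\,\hat\m,\\
d\q_{-1}(\delta)=\q_{-1}(d\delta)+(-1)^{|\delta|}\big(\pi_*i^*\q_\emptyset(\delta)-\langle\q_\delta(\one),\m_0\rangle\big).
\end{gather*}
\item\label{Q:cyc} (Cyclic symmetry) For $f=\q_\delta$ and for $f=\m-d$, the function $f^\flat(l\otimes y)=\langle f(l),y\rangle$ is invariant under $\tau$. Here $d$ acts only on words of weight one.
\item\label{Q:unit} (Unit and top degree) The constant function $1_L$ is a strict unit for $\m$. The map $\q_\delta$ vanishes on words containing it, and $\pi_*\q_\delta(\one)=-\pi_*i^*\delta$.
\item\label{Q:zero} (Energy zero) There is $\hbar>0$, depending on $\gamma$, such that $\m=\m^\cl$ and $\q_\delta(\one)=-i^*\delta$ up to terms that raise valuation by at least $\hbar$.
\item\label{Q:closed} (Closed maps) The map $\q_\emptyset$ commutes with $d$. For $P=pt$ and closed forms $a_1,\dots,a_{l+1}$,
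\[
(\q_{\emptyset,l}(a_1,\dots,a_l),a_{l+1})=\sum_{B\in H_2(X;\Z)}(-1)^{w_\s(B)}T^{\varpi(B)}\GW_B(a_1,\dots,a_{l+1}),
\]
where $\GW_B$ denotes the genus zero Gromov--Witten invariant.
\end{enumerate}
A \textbf{pseudoisotopy} between two systems over a point is a system over $I$ such that $j_0^*$ and $j_1^*$ intertwine all its operators with theirs.
\end{dfn}

\begin{prop}[{\cite[Sections 2--4]{ST1}, \cite[Sections 3--4]{HH}}]\label{prop:input}
\leavevmode
\begin{enumerate}
\item If the moduli spaces of disks and spheres are smooth orbifolds with corners and the output evaluation maps are submersions, the operators of~\cite{ST1} form a system over a point. A path $J_t$ that is \textbf{regular}, in the sense that the same holds for the family moduli spaces over $I$, gives a pseudoisotopy.
\item For every $(X,L,J)$, the operators of~\cite{HH} form a system over a point. The systems obtained from any two choices of $J$ and of auxiliary data are joined by a pseudoisotopy.
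\end{enumerate}
\end{prop}

We use the sign conventions of~\cite{ST1}. The equations in~\ref{Q:str} are the structure equations for $\q_{k,l}$ and $\q_{-1,l}$, with all interior inputs but at most one equal to $\gamma$. Over $I$, the pairing and $\q_{-1,l}$ take values in $A^*(I;R)$ in~\cite{ST1}, and we have composed them with $\rho$. Thus we need the family identities for these operators only at the two ends and after integration over $I$. In either model, extending a system $A^*(I)$-linearly to smooth families of forms gives the \textbf{constant pseudoisotopy}.

\subsection{Closed maps}\label{ssec:closed}

Define $\q_\emptyset^\vee:\A\to\II_P\otimes\A$ by
\[
(\delta,\q_\emptyset^\vee\zeta)=(\rho\,\q_\emptyset(\delta),\zeta).
\]
It is a chain map of degree two, by~\ref{Q:closed} and~\eqref{eq:leibniz}. The closed element $\ob=\q_\emptyset^\vee(\zeta_L)$ is characterized by
\begin{equation}\label{eq:ob}
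(\delta,\ob)=\pi_*i^*\q_\emptyset(\delta).
\end{equation}

Now let $P=pt$. Abbreviate
\[
\GW^\gamma(a_1,\dots,a_m)=\sum_{B,l}(-1)^{w_\s(B)}\frac{T^{\varpi(B)}}{l!}\GW_B(a_1,\dots,a_m,\gamma^{\otimes l}).
\]
The quantum product is defined by $(\delta,a\star b)=\GW^\gamma(\delta,a,b)$. We use the standard symmetry, unit and divisor axioms. For $B=0$, the invariant with three inputs is the triple cup product and all others are zero. By~\ref{Q:closed},
\begin{equation}\label{eq:obGW}
(\delta,[\ob])=\GW^\gamma(\delta,[L]),\qquad \delta\in H^*(X;\R).
\end{equation}

\section{Open-closed maps on the de Rham complex}\label{sec:p}

\subsection{Structure}

Fix a system over $P$ and a form $\gamma$. Define an $R$-linear map $\p$ from words in $C_P[1]$ to $\II_P\otimes\A$ by
\begin{equation}\label{eq:pdef}
(\delta,\p(x))=(-1)^{\sd x}\q_\delta^\flat(x)\quad\text{for nonempty }x,\qquad (\delta,\p(\one))=\q_{-1}(\delta).
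\end{equation}
By~\ref{Q:lin}, the right-hand sides define currents, and $\p$ has degree $n+1$. Multiplying $x$ on the left by $a\in R$ multiplies the first right-hand side by $(-1)^{|a||\delta|}a$, so the definition is consistent with $\p(ax)=a\,\p(x)$. By~\ref{Q:cyc}, we have $\p\circ\tau=\p$.

\begin{prop}\label{prop:structure}
For every homogeneous $x\in\Ce$,
\[
d\p(x)=\p(\partial x)+(-1)^{\sd x}\epsilon(x)\,\ob .
\]
\end{prop}

\begin{proof}
First let $x=l\otimes y$, and put $f=\q_\delta$ and $\m'=\m-d$. Apply $f^\flat$ to~\eqref{eq:cyc}. The first term gives $\langle f\hat\m(l),y\rangle$.

In the second term, consider first the contribution of $\m'$. Fix a splitting $l=l_1\otimes l_2\otimes l_3$ and put $w=f(l_2)$. In the next two exponents, a word stands for its degree. By~\eqref{eq:pairing} and~\ref{Q:cyc},
\[
\langle w,\m'(l_3\otimes y\otimes l_1)\rangle
=-(-1)^{w(1+l_3+y+l_1)+(l_3+y)(l_1+w)}\langle\m'(l_1\otimes w\otimes l_3),y\rangle .
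\]
Adding the exponent $l_1(l_2+l_3+y)+l_2$ from~\eqref{eq:cyc} to this one gives
\[
(w+l_2)(1+l_1)\equiv|f|(1+l_1)\pmod 2 .
\]
So the terms containing $\m'$ sum to $-(-1)^{|f|}\langle\m'\hat f(l),y\rangle$.

The operator $d$ contributes only when $l_1$ and $l_3$ are empty. By~\eqref{eq:pairing}, its contribution is
\[
(-1)^{\sd l}\langle f(l),dy\rangle=(-1)^{|f|}\big(d\langle f(l),y\rangle-\langle df(l),y\rangle\big).
\]
Altogether,
\[
f^\flat(\partial x)=\big\langle f\hat\m(l)-(-1)^{|f|}\m\hat f(l),\,y\big\rangle+(-1)^{|f|}df^\flat(x).
\]
Since $|f|=|\delta|-1$, property~\ref{Q:str} turns this into
\[
\q_\delta^\flat(\partial x)=(-1)^{|\delta|}\big(\q_{d\delta}^\flat(x)-d\q_\delta^\flat(x)\big).
\]
Multiply by $(-1)^{\sd x+1}$ and use~\eqref{eq:pdef} and~\eqref{eq:leibniz}. The result is
\[
(\delta,\p(\partial x))=(-1)^{|\delta|}\big(d(\delta,\p(x))-(d\delta,\p(x))\big)=(\delta,d\p(x)).
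\]

For the empty word, \eqref{eq:leibniz} and the last equation of~\ref{Q:str} give
\[
(\delta,d\p(\one))=(-1)^{|\delta|}\big(d\q_{-1}(\delta)-\q_{-1}(d\delta)\big)=\pi_*i^*\q_\emptyset(\delta)-\langle\q_\delta(\one),\m_0\rangle .
\]
By~\eqref{eq:ob} and~\eqref{eq:pdef}, this equals $(\delta,\ob+\p(\m_0))$, since $\sd{\m_0}=1$. The general case follows by linearity.
\end{proof}

\subsection{Properties}

\begin{prop}[Unit]\label{prop:unit}
The map $\p$ vanishes on words of weight at least two that contain $1_L$. Moreover, $\p(1_L)=\zeta_L$ for $P=pt$, and $\p(1_L)=(e_0+e_1)\zeta_L$ for $P=I$.
\end{prop}

\begin{proof}
In a word of weight at least two, rotate so that some letter $1_L$ is not last, and apply~\ref{Q:unit}. In weight one, \ref{Q:unit} gives $(\delta,\p(1_L))=-\pi_*\q_\delta(\one)=\pi_*i^*\delta$. The claim follows because $\delta$ is pulled back from $X$.
\end{proof}

\begin{prop}[Energy zero]\label{prop:zero}
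For $P=pt$ and $\alpha\in C$, we have $\nu(\p(\alpha)-i_*\alpha)\ge\nu(\alpha)+\hbar$.
\end{prop}

\begin{proof}
Up to terms of the stated valuation, \ref{Q:zero} gives
\[
(\delta,\p(\alpha))=(-1)^{\sd\alpha}\langle-i^*\delta,\alpha\rangle=\int_Li^*\delta\wedge\alpha . \qedhere
\]
\end{proof}

\begin{prop}[Comparison]\label{prop:GST}
In the regular model, the operators of~\cite[Section 1.2]{GST} satisfy $\p^\gamma(x)=(-1)^{(n+1)\sd x}\p(x)$ and $\q^\gamma_{\emptyset,1}=\q_\emptyset^\vee$.
\end{prop}

\begin{proof}
Let $x=\alpha_1\otimes\dots\otimes\alpha_k$. Let $\M_{k,l+1}(\beta)$ be the moduli space of disks with boundary points $1,\dots,k$ and interior points $0,\dots,l$. Put
\[
Z=\sum_{\beta,l}\frac{T^\beta}{l!}\int_{\M_{k,l+1}(\beta)}evi_0^*\delta\wedge\bigwedge_{j=1}^levi_j^*\gamma\wedge\bigwedge_{j=1}^kevb_j^*\alpha_j .
\]
By definition, $(\delta,\p^\gamma(x))=(-1)^{\sum_j(n+j)\sd{\alpha_j}}Z$. For $k=0$ we have $Z=\q_{-1}(\delta)$, as required.

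For $k\ge1$, put $a=\sd{\alpha_1}$ and $r=\sum_{j\ge2}\sd{\alpha_j}$. By cyclic symmetry,
\[
(\delta,\p(x))=(-1)^{a+r+ar}\langle\q_\delta(\alpha_2\otimes\dots\otimes\alpha_k),\alpha_1\rangle .
\]
Here $\q_\delta$ is given by integration along the fibers of $evb_1$, with the sign $(-1)^{1+\sum_j(j-1)\sd{\alpha_j}}$. The pairing contributes $(-1)^{a+1}$. The fibers have dimension congruent to $k-1$ modulo two. Hence applying the projection formula and moving $evb_1^*\alpha_1$ in front of the other boundary inputs contributes $(-1)^{(a+1)r}$. The exponents add up to $\sum_j(j-1)\sd{\alpha_j}$ modulo two, which proves the first assertion.

The second assertion follows by exchanging the output point of the sphere with its first input point.
\end{proof}

\section{Open-closed maps on the extended complexes}\label{sec:ext}

Let $M$ be one of $\A$, $\A_L$, $\Ah$, $\Ah_L$. For $\theta\in\II_P\otimes M$ of degree $n+1$, put
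\[
\E_\theta(x)=\p(x)+\epsilon(x)\,\theta .
\]
Every $R$-linear map of degree $n+1$ that agrees with $\p$ on nonempty words has this form. Since $\epsilon\circ\partial=0$, Proposition~\ref{prop:structure} gives
\begin{equation}\label{eq:Etheta}
d\E_\theta(x)-\E_\theta(\partial x)=(-1)^{\sd x}\epsilon(x)\,(\ob+d\theta).
\end{equation}
So $\E_\theta$ is a chain map exactly when $d\theta=-\ob$. By Proposition~\ref{prop:unit}, it descends to $\Cer$ when $M$ is $\A_L$ or $\Ah_L$. In the rest of this section, $P=pt$.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Proposition~\ref{prop:structure} shows that $\p$ is a chain map on $\Cl$, and therefore on $CH$. It descends to $\widetilde{CH}$ and to $\Clr$ by Proposition~\ref{prop:unit}. The maps $\Ph$ and $\PP_\eta$ are $\E_\theta$ with $\theta=\vartheta$ and $\theta=\q_\emptyset^\vee(\eta)$, and $d\theta=-\ob$ in both cases. The last assertion is Proposition~\ref{prop:GST}.
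\end{proof}

\begin{lm}\label{lm:D}
We have $D[\ob]=\kappa\star[L]$. Furthermore, $[\ob]=0$ if and only if $\kappa\star[L]=0$, and $[\ob]\in R\,[L]$ if and only if $\kappa\star[L]\in R\,[L]$.
\end{lm}

\begin{proof}
Apply $D$ to~\eqref{eq:obGW}. Differentiating the factors $\gamma$ gives $\GW^\gamma(\delta,[L],D[\gamma])$. Differentiating $T^{\varpi(B)}$ multiplies the term of index $(B,l)$ by $\omega(B)$. By the divisor axiom,
\[
\omega(B)\GW_B(\delta,[L],\gamma^{\otimes l})=\GW_B(\delta,[L],[\omega],\gamma^{\otimes l})\qquad\text{for }(B,l)\ne(0,0).
\]
For $(B,l)=(0,0)$ the left-hand side is zero. The right-hand side is $\int_Li^*(\delta\wedge\omega)$, which is also zero because $L$ is Lagrangian. So these terms sum to $\GW^\gamma(\delta,[L],[\omega])$. As $\kappa$ is even, we obtain $D[\ob]=\kappa\star[L]$.

Every monomial occurring in $[\ob]$ has positive valuation. Indeed, the term $(B,l)=(0,0)$ of~\eqref{eq:obGW} vanishes, $\nu(\gamma)>0$, and nonconstant spheres have positive area. So $D$ multiplies each coefficient of $[\ob]$, which is an element of $H^*(X;\R)$, by a nonzero real number. This changes neither whether the coefficient vanishes nor whether it lies in $\R[L]$.
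\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Proposition~\ref{prop:structure} with $x=\one$ gives $[\p(\m_0)]=-[\ob]$. So~\eqref{eq:main} follows from Lemma~\ref{lm:D}.

By~\eqref{eq:Etheta}, an extension with values in $M$ exists if and only if $\ob$ is exact in $M$. Exactness can be tested one monomial at a time. For $M=\A$ it means $[\ob]=0$, and for $M=\A_L$ it means $[\ob]\in R\,[L]$. Parts~\eqref{it:unred} and~\eqref{it:red} now follow from Lemma~\ref{lm:D}.

If $\ob$ is not exact in $M$, then the cycle $\m_0=\partial\one$ has a nonzero image under $\p$ in the cohomology of $M$, but it vanishes in the extended homology. So no factorization exists.

If $\ob$ is exact, the extensions correspond to the solutions of $d\theta=-\ob$. A homotopy that vanishes on nonempty words is determined by its value $\chi$ on $\one$, and it changes $\theta$ by $d\chi$. This gives the torsor.
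\end{proof}

\begin{ex}\label{ex:quadric}
Let $X=\mathbb{CP}^1\times\mathbb{CP}^1$, with both factors of area one. Let $L=\{(z,\bar z)\}$, with its spin structure. Let $B_1,B_2$ be the classes of the factors and $h_1,h_2$ the dual basis of $H^2(X)$. Then $[\omega]=h_1+h_2$ and $[L]=\pm(h_1-h_2)\neq0$. The class $B_1-B_2$ is represented by $L$, so $\varpi(B_1)=\varpi(B_2)$. For $\gamma=0$ we get
\[
\pm\,\kappa\star[L]=h_1\star h_1-h_2\star h_2=T^{\varpi(B_1)}-T^{\varpi(B_2)}=0 .
\]
Hence both extensions exist.

Next take $[\gamma]=t_0h_1$, with $|t_0|=0$. The coefficient of the monomial $t_0$ in $\kappa\star[L]$ is $h_1\cup[L]=\mp h_1h_2$, which is not a multiple of $[L]$. Hence neither extension exists.
\end{ex}

\begin{ex}
Suppose $\partial_{t_0}\gamma=1$, as in~\cite[Theorem 6]{GST}. Then~\eqref{eq:obGW} and the unit axiom give $\partial_{t_0}[\ob]=[L]$. For such $\gamma$, the unreduced extension exists if and only if $[L]=0$.
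\end{ex}

\section{Pseudoisotopy}\label{sec:isot}

\subsection{Invariance}

We mark operators over $I$ with a tilde. All tensor products are taken over $R$, so $(C_I,\tilde\m)$ is regarded as an $A_\infty$ algebra over $R$ and not over $A^*(I;R)$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Take a pseudoisotopy as in Proposition~\ref{prop:input}, or the constant one if the two systems coincide. Solving one monomial at a time, choose $\xi\in A^*(X;R)$ with $|\xi|=1$, $\nu(\xi)>0$ and $d\xi=\gamma^1-\gamma^0$. Put
\[
\tilde\gamma=\gamma^0+d(t\xi).
\]
This form is closed, has positive valuation, and restricts to $\gamma^t$ for $t=0,1$. By~\ref{Q:unit} and~\ref{Q:zero}, $\tilde\m$ is a deformation of $A^*(I\times L)$. The restriction $j_t^*$ intertwines it with $\m^t$. The definitions in Sections~\ref{ssec:closed} and~\ref{sec:p} give
\begin{equation}\label{eq:ends}
j_t^*\circ\tilde\p=\p^t\circ j_t^*,\qquad j_t^*\circ\tilde\q_\emptyset^\vee=(\q^t_\emptyset)^\vee,\qquad t=0,1.
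\end{equation}

Fix one of the six types of complex, and write $K^0,K^1,\tilde K$ for its three instances. Apply Lemma~\ref{lm:compare} with $j=j_0^*$ and with $s$ the pull-back along $I\times L\to L$. We obtain a chain map $g:K^0\to\tilde K$ with $j_0^*g=\id$. Define
\[
\Phi=j_1^*\circ g:K^0\longrightarrow K^1 .
\]
The complexes $K^0$ and $K^1$ have the same underlying module, and $j_1^*s=\id$. So $\Phi-\id$ raises valuation by at least $\hbar$, and $\Phi$ is an isomorphism by completeness. On homology it equals $j_1^*(j_0^*)^{-1}$. On the extended complexes, $\epsilon\Phi=\epsilon$, because both restrictions preserve $\epsilon$.

Suppose that $\tilde F:\tilde K\to\II_I\otimes M$ is a chain map and that $j_t^*\tilde F=F^tj_t^*$ for $t=0,1$. Since $j_0^*\simeq j_1^*$ on $\II_I\otimes M$,
\begin{equation}\label{eq:principle}
F^1\Phi=j_1^*\tilde Fg\simeq j_0^*\tilde Fg=F^0 .
\end{equation}
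We apply this three times.

For part~\eqref{it:inv1}, take $\tilde F=\tilde\p$. It is a well-defined chain map on the four complexes by Propositions~\ref{prop:structure} and~\ref{prop:unit}.

For part~\eqref{it:inv2}, use~\eqref{eq:ends} to write
\begin{equation}\label{eq:sigma}
\tilde\ob=e_0\ob^0+e_1\ob^1+e\,\sigma .
\end{equation}
This element is closed, so $d\sigma=\ob^1-\ob^0$ by~\eqref{eq:path}. Hence $\Psi(\vartheta)=\vartheta-\sigma$ defines an isomorphism $\Psi:\Ah^1\to\Ah^0$ that is the identity on $\A$. In $\II_I\otimes\Ah^0$, the element
\[
\tilde\theta=e_0\vartheta+e_1(\vartheta-\sigma)
\]
satisfies $d\tilde\theta=-\tilde\ob$, again by~\eqref{eq:path}. By~\eqref{eq:Etheta}, $\tilde F=\tilde\E_{\tilde\theta}$ is a chain map, and its ends are $F^0=\Ph^0$ and $F^1=\Psi\Ph^1$. The same holds on $\Cer$ after dividing the target by $R\zeta_L$.

For part~\eqref{it:inv3}, take $\tilde F=\tilde\E_{\tilde\theta}$ with $\tilde\theta=\tilde\q_\emptyset^\vee(\eta)$. Then $d\tilde\theta=-\tilde\ob$, and the ends of $\tilde F$ are $\PP^0_\eta$ and $\PP_\eta^1$ by~\eqref{eq:ends}.
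\end{proof}

\subsection{Monodromy}

Take the constant pseudoisotopy and $\gamma^0=\gamma^1=\gamma$. The form $\xi$ may then be any closed form of degree one and positive valuation. Write $\Phi_\xi$ for the resulting automorphism of $\Ce$.

\begin{prop}\label{prop:mono}
Let $\E_\theta:\Ce\to\A$ be a chain map extending $\p$. For every homology class $y$ of $\Ce$,
\[
\E_\theta(\Phi_\xi y)=\E_\theta(y)+\epsilon(y)\,[\xi]\star[L].
\]
\end{prop}

\begin{proof}
Substitute $\theta$ for $\vartheta$ in Theorem~\ref{thm:inv}\eqref{it:inv2}. This gives $\E_{\theta-\sigma}\Phi_\xi\simeq\E_\theta$, with $\sigma$ as in~\eqref{eq:sigma}. Since $\epsilon\Phi_\xi=\epsilon$, it remains to show that $[\sigma]=[\xi]\star[L]$.

Here $\tilde\gamma=\gamma+dt\wedge\xi$. So for closed $\delta$, the coefficient of $dt$ in $\tilde\q_\emptyset(\delta)$ is independent of $t$ and represents $[\xi]\star[\delta]$. Comparing the coefficients of $e$ in~\eqref{eq:ob} gives
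\[
(-1)^{|\delta|}(\delta,\sigma)=\GW^\gamma(\xi,\delta,[L])=(-1)^{|\delta|}(\delta,[\xi]\star[L]). \qedhere
\]
\end{proof}

\begin{ex}
Let $L$ be a noncontractible circle in the two-torus, and let $\gamma=0$. There are no nonconstant disks or spheres, so extensions exist and $\one$ is a cycle. Take $\xi=t_0\xi_0$, where $|t_0|=0$ and $\xi_0$ is a closed one-form with $\int_L\xi_0\ne0$. Then $[\xi]\star[L]\ne0$. So no extension is invariant under $\Phi_\xi$, even on homology.
\end{ex}

\section{Bounding cochains}\label{sec:bc}

For $b\in C$ with $|b|=1$ and $\nu(b)>0$, put $\m(e^b)=\sum_{k\ge0}\m_k(b^{\otimes k})$. We use the cyclic exponential of~\cite{GS},
\[
\exp(b)=\one+\sum_{k\ge1}\frac1k\,b^{\otimes k}\in\Ce .
\]
Since $\sd b=0$, formula~\eqref{eq:hoch} gives $\partial(b^{\otimes k})=k\sum_{j=0}^k\m_j(b^{\otimes j})\otimes b^{\otimes k-j}$ in $\Cl$. Therefore
\begin{equation}\label{eq:dexp}
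\partial\exp(b)=\sum_{k\ge0}\m(e^b)\otimes b^{\otimes k}.
\end{equation}
If $\m(e^b)=c\cdot1_L+w$ with $c\in R$, then Propositions~\ref{prop:structure} and~\ref{prop:unit} give
\begin{equation}\label{eq:key}
d\p(\exp(b))=\ob+c\,\zeta_L+\sum_{k\ge0}\p(w\otimes b^{\otimes k}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
Suppose that $b$ is a bounding cochain. The right-hand side of~\eqref{eq:dexp} vanishes in the reduced complex, so $\m_0=-\partial(\exp(b)-\one)$ in $\Clr$. This proves \ref{it:a}$\Rightarrow$\ref{it:b}. Equation~\eqref{eq:key} with $w=0$ gives $[\ob]=-c\,[L]$, and hence $\kappa\star[L]=-(Dc)[L]$ by Lemma~\ref{lm:D}.

If~\ref{it:b} holds, then $\p(\m_0)$ is exact in $\A_L$, and hence so is $\ob$. This gives~\ref{it:c} by~\eqref{eq:Etheta}. The equivalence of~\ref{it:c} and~\ref{it:d} is Theorem~\ref{thm:criterion}\eqref{it:red}.

Now assume~\ref{it:d} and the surjectivity hypothesis. By Lemma~\ref{lm:D}, we have $[\ob]\in R\,[L]$. By Poincar\'e duality, $i_*:H^m(L;\R)\to H^{m+n}(X;\R)$ is injective for $0<m<n$. It is also injective for $m=n$, because $L$ is connected. Under the weaker hypothesis for variables of even degree, the same holds for all even $m>0$.

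We construct $b$ and $c$ by induction. Suppose that $E\ge\hbar$, that $b$ and $c$ have valuation at least $\hbar$, and that
\[
w=\m(e^b)-c\cdot1_L\qquad\text{satisfies}\qquad\nu(w)\ge E .
\]
By~\ref{Q:zero}, we may start with $b=0$, $c=0$ and $E=\hbar$. Write $w=\sum_rr\,w_r$, where $r$ runs over monomials and $w_r\in A^{2-|r|}(L)$. Consider the finitely many nonzero terms with $\nu(r)<E+\hbar$.

These forms $w_r$ are closed. Indeed, the $A_\infty$ relations give
\[
\sum_{k,k'\ge0}\m\big(b^{\otimes k}\otimes\m(e^b)\otimes b^{\otimes k'}\big)=0 .
\]
The summand $c\cdot1_L$ of $\m(e^b)$ contributes $c\,b-c\,b=0$, by unitality. The summand $w$ contributes $dw$, up to terms of valuation at least $E+\hbar$.

Next take the coefficient of $r$ in~\eqref{eq:key}. The terms with $k\ge1$ have valuation at least $E+\hbar$. By Proposition~\ref{prop:zero}, so does $\p(w)-i_*w$. Since $[\ob]\in R\,[L]$, it follows that
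\[
i_*[w_r]\in\R\,[L]\subset H^n(X;\R).
\]
Put $m=2-|r|$, which is even if all the variables have even degree. If $m>0$, then $i_*[w_r]$ has degree greater than $n$, so it is zero and $w_r$ is exact. If $m=0$, then $w_r$ is a constant.

Thus there are $b'\in C$ of degree one and $c'\in R$ of degree two, both of valuation at least $E$, such that $w\equiv c'\cdot1_L-db'$ modulo terms of valuation at least $E+\hbar$. Modulo such terms, \ref{Q:zero} gives
\[
\m(e^{b+b'})\equiv\m(e^b)+db'\equiv(c+c')\cdot1_L .
\]
This is the induction hypothesis for $b+b'$, $c+c'$ and $E+\hbar$. The valuations of the corrections tend to infinity, so the construction converges to a bounding cochain.
\end{proof}

\end{document}
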